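\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Density Order and Induced Intralayer Binding in a Strongly Coupled Bilayer Extended Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the square lattice bilayer Hubbard model with a strong interlayer attraction $V$ has gapped, checkerboard ordered ground states, and we find the boundary of this phase in closed form. For hopping $t$ and any fixed onsite repulsion $U\ge0$, the order persists up to the chemical potential $|\mu|\simeq 2t^2/|V|$ and the polarizing field $|\epsilon|\simeq |V|-U/2-4t+[8\pi t(2t^2/|V|-|\mu|)]^{1/2}$. Both limits are asymptotically sharp. At the second one the crystal gives way to almost filled or almost empty layers. We also prove that the interlayer interaction binds two carriers in the same layer, for every such $U$, and obtain the binding energy. No cluster approximation is made, and the bounds are uniform in the system size. Superfluid long range order is not established.
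\end{abstract}

\maketitle

\section{Introduction}

In a bilayer, each layer is a polarizable medium for the particles of the other. An interaction that acts only between the layers can therefore also attract particles within a layer, and this attraction competes with crystallization. Dipolar fermions in optical lattices and electron-hole bilayers offer settings where the competition could be observed. In this article we show that, in the bilayer extended Hubbard model at strong coupling, both the crystal and the induced attraction can be treated without approximation.

The phase diagram of this model was computed by Vanhala \emph{et al.} \cite{Vanhala} using cellular dynamical mean field theory (CDMFT) at $V=-3t$. They found checkerboard density order, an interlayer superfluid, and an induced intralayer superfluid of the kind proposed by Kuroki and Aoki \cite{Kuroki}. Their data suggested phase separation at the polarized edge of the crystal, and they asked whether other density orders appear near its boundary. Determinantal Monte Carlo simulations are in general limited by the sign problem \cite{Rademaker}. A sign free algorithm, restricted to zero polarization in the present language, found checkerboard order and a biexciton condensate \cite{Huang}. On the rigorous side, quantum Pirogov-Sinai theory gives checkerboard order in related models \cite{DFF,KU}, provided that the hopping is small compared with the cost of an unpaired particle. Pairing and density order were recently proved for the half filled, two-component attractive Hubbard model at strong coupling \cite{Mishra}. These results do not reach the polarized edge of the bilayer crystal, where the hopping cancels the cost of an unpaired particle.

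Here we consider the full two dimensional model at zero temperature and large $|V|$. We prove that it has checkerboard long range order all the way to this edge, locate the edge, and determine the local order on the other side. We also prove that two carriers in the same layer bind, although their direct interaction is zero or repulsive. The mechanism is a melted bubble that the carriers share. This picture is known from magnetic polarons and spin bags \cite{Nagaev,SWZ}, and from variational arguments for phase separation in the Hubbard and $t$-$J$ models \cite{Visscher,EKL}. Our contribution is the matching lower bounds for the bilayer, valid in arbitrarily large systems.

The results fall short of a proof of the whole phase diagram of Ref.~\cite{Vanhala} in two ways. We do not prove superfluid order anywhere. The required size of $|V|$ is also not explicit, so we make no claim about $V=-3t$.

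\section{Model and method}

Each layer is an $L\times L$ torus with $L$ even, and $N=L^2$. A site $x$ comprises the two lattice points above one another. We set $t=1$ and $g=-V>0$, and take the interlayer hopping to be zero. With $a_x=n_{1x}-1$ and $b_x=n_{2x}-1$, the Hamiltonian of Ref.~\cite{Vanhala} is, up to a constant,
\begin{equation}
H=K+g\cD+H_U-\mu\sum_x(a_x+b_x)-\epsilon\cP ,
\end{equation}
where
\begin{gather*}
K=-\sum_{\langle xy\rangle,l,\sigma}(c^\dagger_{\sigma lx}c_{\sigma ly}+\text{h.c.}),\qquad
H_U=\frac U2\sum_x(a_x^2+b_x^2-2),\\
\cD=\sum_xd_x,\qquad d_x=1-a_xb_x,\qquad \cP=N_1-N_2 .
\end{gather*}
The polarization is $P=\av{\cP}/N$ and the density is $\rho=\av{N_1+N_2}/2N$. Checkerboard order is measured by $\Phi=(2N)^{-1}\sum_x(-1)^x(a_x+b_x)$. Layer exchange and particle-hole symmetry allow us to take $\mu,\epsilon\ge0$. A particle-hole transformation in one layer carries all results over to repulsive $V$, with $\mu$ and $\epsilon$ interchanged.

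We fix $U\ge0$, write $\mu=m/g$ with $m$ fixed, and define
\begin{equation}
\epsilon_0=g-\frac U2-4,\qquad
\gamma_\pm=\frac{2(2\mp m)}{g},\qquad
\kappa_c=\sqrt{4\pi\gamma_+}\quad(m<2).
\end{equation}
The constants $C,c>0$ may depend on $U$, $m$ and the parameter $\theta$ below, but not on $g$ or $L$. The meaning of ``large $L$'' may depend on $g$. By $o(1)$ we mean a quantity that vanishes when first $L\to\infty$ and then $g\to\infty$.

The interaction favours \emph{full} sites, $(a,b)=(1,1)$, and \emph{empty} sites, $(-1,-1)$. All other sites have $d_x\ge1$ and are called \emph{excited}. A bond is a \emph{defect} unless it joins a full and an empty site, and $\cB$ counts the defects. A site is \emph{crystalline} if none of its bonds is a defect. It is \emph{uniform} if it and its four neighbours are all full or all empty, and \emph{mixed} in the remaining cases. Let $\cA_+$, $\cA_-$ and $\cM$ count the full uniform, empty uniform and mixed sites. Virtual hopping and the chemical potential lead to the classical energy
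\begin{equation}
H_0=g\cD+\sum_eh_e ,
\end{equation}
where $h_e=\gamma_+/2$ on a bond between full sites, $h_e=\gamma_-/2$ on a bond between empty sites, and $h_e=0$ otherwise. For $m<2$ its only ground states are the two checkerboards. Let $K_0$ be the part of $K$ that commutes with $\cD$.

The first ingredient of the method is a unitary transformation that makes the checkerboards eigenstates, with no error proportional to the volume (see appendix \ref{app:dress}).

\medskip\noindent\textbf{Proposition 1.} \emph{Let $m<2$, and let $g$ and $L$ be large. There is a unitary $\cU$, independent of $\epsilon$ and conserving the four particle numbers, such that}
\begin{equation}
\cU H\cU^\dagger=E_*+H_0+K_0+H_U-\epsilon\cP+F+Y+r .
\label{dressed}
\end{equation}
\emph{Here $E_*$ is a number, $F$ and $Y$ annihilate both checkerboards, and}
\[
\pm F\le C\cD/g,\qquad \pm Y\le C\cB/g^2,\qquad \|r\|\le e^{-N}.
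\]
\emph{If $O=\sum_xO_x$, where $O_x$ is an even operator of norm at most one on $x$ and its neighbours, then $\|\cU O\cU^\dagger-O\|\le CN/g$.}\medskip

The second ingredient controls $K_0$, which is not small. A site with $a_x=1$ is a \emph{$(+)$-host}, and each hole in its layer 2 is a \emph{$(+)$-carrier}. A site with $b_x=-1$ is a \emph{$(-)$-host}, and each fermion in its layer 1 is a \emph{$(-)$-carrier}. The state $(1,-1)$ is a host of both types and is called \emph{double}. Other hosts are \emph{pure}, and a site that is not a host is \emph{costly}. Let $\cC$ be the sum of $d_x$ over the hosts. Since $a_x-b_x=d_x$ on hosts and $a_x-b_x\le0$ elsewhere, $\cP\le\cC$. Finally, let $I_\tau$ be the set of sites that, together with their four neighbours, are hosts of type $\tau=\pm$. The following is proved in appendix \ref{app:kin}.

\medskip\noindent\textbf{Proposition 2.} \emph{One can write $K_0=T-4\cC+K'$, where $T\ge0$ commutes with $\cC$ and $\cD$, and $\pm K'\le C(\cD-\cC)$. For small $\kappa>0$ and large $L$,}
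\begin{equation}
T\ge(1-\eta_\kappa)\,\kappa\,\cC-\frac{\kappa^2}{4\pi}\left(|I_+|+|I_-|\right),
\label{berezin}
\end{equation}
\emph{where $\eta_\kappa\to0$ as $\kappa\to0$. For expectation values in states with at most $k$ carriers of each type, $1/4\pi$ may be replaced by $k/(4\pi j_0^2)$. Here $j_0\approx2.405$ is the first zero of the Bessel function $J_0$.}\medskip

For fermions in a fixed domain, Eq.~(\ref{berezin}) is the Berezin-Li-Yau inequality \cite{BLY}. Freericks, Lieb and Ueltschi used its lattice version to prove segregation in the Falicov-Kimball model \cite{FLU}. The added difficulty here is that the domains move: two carriers that meet on a double site can turn a full site into an empty one.

\section{Phase diagram}

The position of the phase boundary can be anticipated as follows. A region of full sites costs $\gamma_+$ per site relative to the checkerboard. Carriers move freely in such a region, with Fermi energy $\kappa=\epsilon-\epsilon_0$, and gain $\kappa^2/4\pi$ per site. The two energies balance at $\kappa=\kappa_c$. The next theorem, proved in appendix \ref{app:proof}, shows that no other state does better.

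\medskip\noindent\textbf{Theorem 1.} \emph{Fix $U\ge0$ and $m\ge0$, and let $g$ and $L$ be large.}

\emph{(a) Let $m<2$, $\theta<1$ and $0\le\epsilon\le\epsilon_0+\theta\kappa_c$. The two lowest energies differ by at most $2e^{-N}$ and are separated from the rest of the spectrum by at least $c/g$. Every ground state has $\rho=1$, $P=0$ and}
\[
\av{\Phi^2}\ge1-C/g .
\]
\emph{There is no superfluid order: if $\Delta$ is the sum over sites of a fixed onsite product of two or four annihilation operators, then $\av{\Delta^\dagger\Delta}\le Cg^2N$.}

\emph{(b) Let $m<2$, $\theta>1$ and $\epsilon=\epsilon_0+\theta\kappa_c$. In every ground state the expected fraction of uniform sites is $1-o(1)$, and}
\[
\av{\Phi^2}=o(1),\qquad P=[1+o(1)]\,\theta\kappa_c/2\pi .
\]
\emph{If $m>0$, then $\rho=2-o(1)$.}

\emph{(c) Let $m<2$ and $\epsilon=\epsilon_0+[1+o(1)]\kappa_c$. In every ground state the expected fraction of mixed sites is $o(1)$.}

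\emph{(d) Let $m>2$ and $0\le\epsilon\le\epsilon_0-C/g$. The unique ground state has both layers completely filled.}\medskip

Restoring $t$, the density ordered lobe is thus bounded asymptotically by $|\mu|=2t^2/|V|$ and by
\begin{equation}
|\epsilon|=|V|-\frac U2-4t+\sqrt{8\pi t\left(\frac{2t^2}{|V|}-|\mu|\right)} .
\label{boundary}
\end{equation}
The error in Eq.~(\ref{boundary}) is small compared with the square root. For $\mu>0$, crossing this line takes the density from $1$ to almost $2$, and the polarization from $0$ to $\kappa_c/2\pi$. This happens within a window of fields that shrinks to zero on the scale $\kappa_c$, and it is the strong coupling form of the phase separation suggested in Ref.~\cite{Vanhala}.

Part (c) bears on the question of other density orders. Even inside the window, almost every site belongs locally to a checkerboard or to a uniform region. Any further structure along this edge must therefore have a length scale that diverges with $|V|$. Parts (a) and (d) show that, for $\epsilon\le\epsilon_0-C/g$, a superfluid of any of the types in (a) can only occupy a window of width $o(t^2/|V|)$ around $|\mu|=2t^2/|V|$. We do not determine the state within that window.

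\section{Induced attraction and the effect of onsite repulsion}

We now add unpaired fermions to the crystal. Let $E_k$ be the lowest energy at $\epsilon=0$ in the sector $N_1-N_2=k$. The total particle number is left free at the given $\mu$.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $U\ge0$ and $0\le m<2$. For $k=1,2$,}
\begin{equation}
E_k-E_0=k\epsilon_0+\left[j_0\sqrt k+o(1)\right]\kappa_c .
\label{Ek}
\end{equation}
\emph{Hence two carriers bind, with energy}
\begin{equation}
2E_1-E_2-E_0=\left[(2-\sqrt2)j_0+o(1)\right]\kappa_c .
\label{binding}
\end{equation}
\emph{The binding is within a layer: if $N_1$ and $N_2$ are required to be odd, which puts one carrier in each layer, the lowest energy with $k=2$ is at least $2E_1-E_0-o(\kappa_c)$.}\medskip

A hole in layer 2 moves freely only where layer 1 is filled, so it melts a disc of radius of order $(|V|/t)^{1/4}$. A second hole of opposite spin uses the same disc. The attraction is thus carried by the density of the other layer, as proposed in Ref.~\cite{Vanhala}, although here the density response is far from linear.

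The binding energy scales as $t^{3/2}|V|^{-1/2}$ and does not depend on $U$ to leading order, because two particles in a large two dimensional bubble avoid each other at a negligible cost. The induced attraction therefore survives every fixed onsite repulsion once $|V|$ is large enough. It does not, however, produce a dilute superfluid of pairs in the crystal. By Eq.~(\ref{Ek}), isolated pairs would enter at $\theta=j_0/\sqrt2\approx1.70$, whereas Theorem 1 shows that the crystal is already lost at $\theta=1$.

\section{Conclusions}

We have proved that the bilayer extended Hubbard model has checkerboard order at strong interlayer attraction, and we have determined the asymptotic boundary of this phase in both the chemical potential and the polarizing field. The attraction that one layer induces in the other is present in the exact model and binds pairs even against onsite repulsion. At strong coupling it also collects the carriers into large uniform regions before a gas of pairs can form. It remains open to prove that the induced superfluid seen in CDMFT exists at weaker coupling, and to decide whether the jump found here is an exact discontinuity at finite $|V|$.

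\appendix

\section{Dressing of the checkerboard states}
\label{app:dress}

We first apply a standard strong coupling expansion \cite{MGY,DFF}. We then iterate in the manner of Bravyi, Hastings and Michalakis \cite{BHM}, using $\ell^1$ estimates of the Kirkwood-Thomas type \cite{KT}.

\emph{Norms.} An \emph{interaction} is a translation covariant family $A=(A_X)$, identified with its sum, where $X$ runs over connected sets of at least two sites. Each $A_X$ acts on $X$ and conserves the four particle numbers. It also commutes with the occupation numbers on the \emph{rim} of $X$, meaning the sites of $X$ that have a neighbour outside $X$. We assign a site or bond term of $H$ to its sites together with their neighbours, and assign $[A_X,B_{X'}]$ to $X\cup X'$. Commutators of interactions are then interactions.

Let $|A_X|$ be the largest absolute row or column sum of $A_X$ in the occupation basis. This norm is submultiplicative, ignores fermionic signs and dominates the operator norm. Define
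\[
\|A\|_\alpha=\sum_{X\ni0}e^{\alpha|X|}|A_X|=\frac1N\sum_X|X|e^{\alpha|X|}|A_X| .
\]
Since $|X|e^{-\delta|X|}\le1/(e\delta)$, we have $\|[A,B]\|_{\alpha-\delta}\le2\delta^{-1}\|A\|_\alpha\|B\|_\alpha$. Applying this $j$ times with loss $\delta/j$ gives
\begin{equation}
\frac1{j!}\|\mathrm{ad}_S^jA\|_{\alpha-\delta}\le\left(6\|S\|_\alpha/\delta\right)^j\|A\|_\alpha .
\label{lie}
\end{equation}

\emph{First stage.} Write $K=\sum_{n=-2}^2K_n$, where $K_n$ changes $\cD$ by $n$. Choose finite range anti-Hermitian interactions $S_1,S_2,S_3$ successively, so that $[S_j,\cD]$ cancels the terms of order $g^{1-j}$ that change $\cD$. This is possible because $\cD$ has integer spectrum. With $S=\sum_jg^{-j}S_j$, Eq.~(\ref{lie}) gives
\[
e^S(g\cD+K+H_U)e^{-S}=g\cD+K_0+H_U+\frac{Z_2}g+\frac{Z_3}{g^2}+W',
\]
where $Z_2=\sum_{n>0}[K_n,K_{-n}]/n$ and $\|W'\|_3\le Cg^{-3}$. The terms in $\mu$ and $\epsilon$ commute with $S$.

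Each term of $Z_2$ or $Z_3$ conserves $\cD$ and contains at most three hops, while four hops are needed to turn an empty site into a full one. Each term is therefore diagonal on configurations with no excited site in its support. On these configurations $Z_2/g$ gives $-4/(2g)$ for each bond between a full and an empty site, and nothing else. Sharing the $\mu$ term among the bonds, we obtain for any $m$
\begin{equation}
e^SHe^{-S}=-\frac{4N}g+H_0+K_0+H_U-\epsilon\cP+F+\frac{Z_3}{g^2}+W' .
\label{first}
\end{equation}
The terms of $F$ have finite range and norm $O(1/g)$, and they vanish unless their support contains an excited site. Hence $\pm F\le C\cD/g$. The terms of $K_0$ and $H_U$ have the same vanishing property.

\emph{Splitting an interaction.} Now let $m<2$, so that $H_0\ge c\cB/g$. Let $\Pi_X^\pm$ project onto the two checkerboards on $X$, and put $\Pi_X=\Pi_X^++\Pi_X^-$ and $Q_X=1-\Pi_X$. Call a Hermitian interaction \emph{silent} if $A_X\Pi_X=0$ for all $X$. In that case $\pm A_X\le|A_X|Q_X$. Since $Q_X$ requires a defect in $X$, it follows that $\pm A\le\|A\|_0\,\cB$.

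For $1\le\alpha\le3$, every Hermitian interaction is the sum of four parts:
\begin{enumerate}
\item a constant;
\item a silent interaction of norm at most $C\|A\|_\alpha$;
\item the \emph{off-diagonal part}, with terms $Q_XA_X\Pi_X+\text{h.c.}$;
\item an operator of norm at most $e^{-N}\|A\|_\alpha$.
\end{enumerate}
To see this, note that $Q_XA_XQ_X$ is silent. The rim condition gives $\Pi_X^+A_X\Pi_X^-=0$ unless $X$ is the whole torus, and that one term is part 4. What remains is $w_X^+\Pi_X^++w_X^-\Pi_X^-$ with numbers $w_X^\pm$. Put $s_x=(a_x+b_x)/2$, and let $s_x=(-1)^x$ in the $+$ checkerboard. Up to a silent term, the remainder equals
\[
\frac{w_X^++w_X^-}2+\frac{w_X^+-w_X^-}{2|X|}\sum_{x\in X}(-1)^xs_x .
\]
A unit translation exchanges $w^+$ and $w^-$. The second terms therefore add up to a multiple of $\sum_xs_x=\frac14\sum_{\langle xy\rangle}(s_x+s_y)$, with coefficient at most $\|A\|_\alpha$ in modulus. This sum is silent.

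\emph{Iteration.} Let $\alpha_n=1+1/(n+1)$ and $\delta_n=\alpha_n-\alpha_{n+1}$. We omit $-\epsilon\cP$, which is never changed. Suppose that the Hamiltonian has the form
\[
\text{const}+H_0+D_n+W_n+r_n,\qquad D_n=K_0+H_U+F+Y_n ,
\]
where $Y_n$ is silent and $W_n$ is off-diagonal, and put $w_n=\|W_n\|_{\alpha_n}$. We show inductively that
\begin{equation}
w_n\le2^{-n}C_0g^{-3},\qquad \sum_{X\ni0}|X|e^{\alpha_n|X|}|Y_{n,X}|\le C_1g^{-2} .
\label{induction}
\end{equation}
For $n=0$ this follows by splitting $Z_3/g^2+W'$, because $Z_3$ has no off-diagonal part.

Equation (\ref{induction}) implies $\|D_n\|_{\alpha_n}\le C$. It also implies that, for every configuration $\xi$,
\begin{equation}
\sum_X|X|e^{\alpha_n|X|}\,\big\|D_{n,X}|\xi\rangle\big\|_1\le C\cD(\xi)+\frac{C_1}{g^2}\cB(\xi)\le\frac18H_0(\xi),
\label{relative}
\end{equation}
where $\|\cdot\|_1$ is the $\ell^1$ norm in the occupation basis.

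Write $W_{n,X}=O_X+O_X^\dagger$ with $O_X=Q_XO_X\Pi_X$. Let $G_X$ be the inverse, on the range of $Q_X$, of the part of $H_0$ supported in $X$. Set $S_X=G_XO_X-\text{h.c.}$ The other terms of $H_0$ commute with $S_X$ by the rim condition. Hence $[S,H_0]=-W_n$ and $\|S\|_{\alpha_n}\le Cgw_n$. Conjugation by $e^S$ replaces $W_n$ by $[S,D_n]+B$, where
\[
B=\sum_{j\ge2}\frac{\mathrm{ad}_S^jD_n}{j!}+\sum_{j\ge1}\frac{j\,\mathrm{ad}_S^jW_n}{(j+1)!} .
\]
By Eq.~(\ref{lie}), at the rate $\alpha_n-\delta_n/2$ the norms of $[S,D_n]$ and $B$ are at most $C\delta_n^{-1}gw_n$ and $C\delta_n^{-2}g^2w_n^2$, respectively.

The off-diagonal part of $[S,D_n]$ obeys a better bound. Since $D_n$ is silent, the off-diagonal part of $[S_X,D_{n,X'}]$ is $-D_{n,X'}G_XO_X\Pi_{X\cup X'}+\text{h.c.}$ Its norm is at most $\sum_\pm\|D_{n,X'}G_XO_X|\pm\rangle\|_1$, where $|\pm\rangle$ are the checkerboards. Every configuration $\xi$ in $O_X|\pm\rangle$ is a checkerboard on the rim of $X$ and outside $X$, so $G_X$ acts on it as $1/H_0(\xi)$. We sum over $X'$ using Eq.~(\ref{relative}) and $|X\cup X'|\le|X||X'|$. This bounds the off-diagonal part by $w_n/4$ at the rate $\alpha_n$.

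Splitting $[S,D_n]+B$ now gives
\[
w_{n+1}\le\tfrac14w_n+C\delta_n^{-2}g^2w_n^2\le\tfrac12w_n
\]
for large $g$. The second sum in Eq.~(\ref{induction}) increases by at most $C\delta_n^{-3}gw_n$, and these increments add up to $O(g^{-2})$. This closes the induction.

The product of the unitaries converges, and the parts of type 4 add up to an operator of norm at most $e^{-N}$. This proves Eq.~(\ref{dressed}). Each factor $e^S$ changes an observable $O$ by at most $\|[S,O]\|\le CN\|S\|_0$. The norms $\|S\|_0$ of all stages add up to $O(1/g)$, which completes the proof of Proposition 1.

\section{Kinetic energy of the carriers}
\label{app:kin}

\emph{A sum of squares.} The operators
\[
f_{+\sigma x}=(-1)^xc^\dagger_{\sigma2x}\,\mathbf 1[a_x=1],\qquad
f_{-\sigma x}=c_{\sigma1x}\,\mathbf 1[b_x=-1]
\]
remove a carrier. Let $v_x$ project onto the double state, and define
\begin{equation}
T=\sum_{\langle xy\rangle}\Big[\sum_{\tau,\sigma}(f_{\tau\sigma x}-f_{\tau\sigma y})^\dagger(f_{\tau\sigma x}-f_{\tau\sigma y})-2v_x-2v_y\Big].
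\end{equation}
The operator $K_0$ consists of the hops in one layer between sites where the other layer has equal occupations. The hops between hosts of the same type are the cross terms of $T$, and they conserve $\cC$ and $\cD$. Every other hop in $K_0$ has a costly site on its bond both before and after it acts. These hops form $K'$, so $\pm K'\le C(\cD-\cC)$. On hosts $\sum_{\tau,\sigma}f^\dagger_{\tau\sigma x}f_{\tau\sigma x}=d_x+2v_x$, and hence $K_0=T-4\cC+K'$.

Fix a normalized state $\psi$. For each $\tau$, $\sigma$ and configuration $\xi$, let
\[
u(x)=\langle\xi|f_{\tau\sigma x}|\psi\rangle .
\]
We write $\sum'$ for the sum over $\tau,\sigma,\xi$. The function $u$ vanishes outside the set $\Omega$ of sites that, in $\xi$, are $\tau$-hosts with no $\tau$-carrier of spin $\sigma$.

Call a bond $\langle xy\rangle$ \emph{open} if $x\in\Omega$ becomes double when the carrier is put back, and $y$ is not a pure $\tau$-host. Such a $y$ lies outside $\Omega$. Let $\mathcal X$ be the set of these sites $x$, and let $q(u)$ be the sum of $|u(x)-u(y)|^2$ over the bonds that are not open. After summing over $\sigma$ and $\xi$, omitting the open bonds subtracts $2\av{v_x}$ once if $y$ is a pure host, and twice otherwise. Therefore
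\begin{equation}
\av T={\sum}'q(u)+2\sum_x\sum_{y\sim x}\av{v_x\mathbf 1[y\text{ double or costly}]}\ge0 .
\label{squares}
\end{equation}

\emph{Carriers at a wall.} Call a site \emph{misplaced} in either of two cases:
\begin{enumerate}
\item it holds a single $\tau$-carrier and has a neighbour that is not a $\tau$-host;
\item it is double, and its four neighbours are not all pure hosts of one type.
\end{enumerate}
We claim that the expected number of misplaced sites is at most $C\av T$. In the first case, the bond to that neighbour contributes $|u(x)|^2$ to $q(u)$. A double site with a double or costly neighbour is counted by the last term of Eq.~(\ref{squares}).

There remain the configurations $\zeta$ in which a double site $x$ neighbours a pure $(+)$-host $y$ and a pure $(-)$-host $z$. Moving a layer 2 fermion from $y$ to $x$ gives a configuration $\zeta'$ in which $x$ is misplaced as in the first case. For suitable $\sigma$ and $\xi$ we have $|u(x)|=|\psi(\zeta)|$ and $|u(y)|=|\psi(\zeta')|$, and the bond $\langle xy\rangle$ is not open. Thus
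\[
|\psi(\zeta)|^2\le2|u(x)-u(y)|^2+2|\psi(\zeta')|^2 .
\]
For given $x$, each term on the right is used a bounded number of times. Summing over $\zeta$ and $x$ proves the claim.

If $x\in\mathcal X$ has four pure hosts of type $-\tau$ as neighbours, we now reset $u(x)=0$. This leaves $q(u)$ unchanged, because all four bonds are open. Every double site is still counted for at least one type, so
\[
\av\cC\le{\sum}'\|u\|^2\le2\av\cC .
\]
Let $\bar u$ be the restriction of $u$ to $I_\tau$. The remaining values of $u$ on $\mathcal X$ or outside $I_\tau$ belong to misplaced sites. Hence
\begin{equation}
{\sum}'\Big(\|u-\bar u\|^2+\sum_{x\in\mathcal X}|u(x)|^2\Big)\le C\av T .
\label{wall}
\end{equation}

\emph{Closing the open bonds.} Let $\nabla^2$ be the lattice Laplacian. Let $w$ equal $u$ on $\mathcal X$, vanish outside $\Omega$, and solve $(\kappa-\nabla^2)w=0$ on $\Omega\setminus\mathcal X$. Put $u'=u-w$. This function vanishes at both ends of every open bond, and it is orthogonal to $w$ in the form $q+\kappa\|\cdot\|^2$. Therefore
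\begin{equation}
q(u)+\kappa\|u\|^2\ge\|\nabla u'\|^2+\kappa\|u'\|^2 .
\label{harmonic}
\end{equation}

To estimate $w$, write $w(y)=\sum_{x\in\mathcal X}p(y,x)u(x)$. Here $p(y,x)$ is the probability that a random walk from $y$, killed at rate $\kappa$ and on leaving $\Omega$, first hits $\mathcal X$ at $x$. Each $x\in\mathcal X$ has a neighbour $z\notin\Omega$. Let $G=(\kappa-\nabla^2)^{-1}$, and let
\[
G^z(y,x)=G(y,x)-\frac{G(y,z)G(z,x)}{G(z,z)}
\]
be the Green's function that vanishes at $z$. Then $p(y,x)\le G^z(y,x)/G^z(x,x)$, and $G^z(x,x)\ge1/(4+\kappa)$. Moreover $G(z,z)-G(z,x)\le1/4$ and $G(z,z)\ge c\ell$, where $\ell=\ln(1/\kappa)$. It follows that
\[
\sum_yp(y,x)\le\frac{4+\kappa}{\kappa}\Big(1-\frac{G(z,x)}{G(z,z)}\Big)\le\frac C{\kappa\ell}.
\]
Jensen's inequality and Eq.~(\ref{wall}) now give
\begin{equation}
\kappa{\sum}'\left(\|w\|^2+\|u'-\bar u\|^2\right)\le C\av T/\ell .
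\label{small}
\end{equation}

Put $\Theta=\av{T+\kappa\cC}$. By Eq.~(\ref{small}) and the Cauchy-Schwarz inequality, the functions $u$, $u'$ and $\bar u$ may be interchanged in any quadratic form of norm $O(\kappa)$, with total error $O(\Theta/\sqrt\ell)$. Equations (\ref{squares}) and (\ref{harmonic}) then imply
\begin{equation}
\av{\kappa\cC-T}\le{\sum}'\left(\kappa\|u'\|^2-\|\nabla u'\|^2\right)+C\Theta/\sqrt\ell .
\label{reduced}
\end{equation}

\emph{Many carriers.} Bound the form $\kappa+\nabla^2$ in Eq.~(\ref{reduced}) by its positive part $(\kappa-\varepsilon_p)_+$, where $\varepsilon_p=4-2\cos p_1-2\cos p_2$. Then replace $u'$ by $\bar u$. The sum over $\xi$ gives $\sum_p(\kappa-\varepsilon_p)_+\av{\tilde f_p^\dagger\tilde f_p}$, with
\[
\tilde f_p=N^{-1/2}\sum_{x\in I_\tau}e^{-ipx}f_{\tau\sigma x}.
\]
The set $I_\tau$ depends only on the layer that $f_\tau$ leaves unchanged. Hence $\{\tilde f_p,\tilde f_p^\dagger\}=|I_\tau|/N$, and $\tilde f_p^\dagger\tilde f_p\le|I_\tau|/N$. For large $L$,
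\[
\frac2N\sum_p(\kappa-\varepsilon_p)_+=\frac{\kappa^2}{4\pi}[1+O(\kappa)] .
\]
Inserting this into Eq.~(\ref{reduced}) and rearranging proves Eq.~(\ref{berezin}).

\emph{Few carriers.} We use the Faber-Krahn inequality: a function supported on a set of area $A$ satisfies $\int|\nabla\phi|^2\ge(\pi j_0^2/A)\int|\phi|^2$ \cite{Henrot}. It also holds on the flat torus for $A\ll N$, where discs minimize the perimeter \cite{HHM}.

Let $\phi$ be a lattice function, let $I$ be a nonempty set with $|I|\le4\pi j_0^2/\kappa$, and fix $0<\delta<1$. Let $\tilde\phi$ be the piecewise linear interpolation of $|\phi|$ on right triangles. Its Dirichlet integral is at most $\|\nabla\phi\|^2$. It differs in $L^2$ by at most $C\|\nabla\phi\|$ from the extension of $|\phi|$ that is constant on unit cells. Identify $I$ with the union of its cells, and define $h$ by $h^2\delta|I|=\|\tilde\phi\,\mathbf 1_{I^c}\|^2$. Then the set $\{\tilde\phi>h\}$ has area at most $(1+\delta)|I|$. Applying the Faber-Krahn inequality to $(\tilde\phi-h)_+$ gives
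\[
\|\phi\|\le(1+\delta)\sqrt{\frac{|I|}{\pi j_0^2}}\,\|\nabla\phi\|+C_\delta\left(\|\phi\mathbf 1_{I^c}\|+\|\nabla\phi\|\right).
\]
Multiplying by $\kappa\|\phi\|$ and completing the square, we find
\[
\kappa\|\phi\|^2-\|\nabla\phi\|^2\le(1+\delta)^2\min\Big\{\kappa,\frac{\kappa^2|I|}{4\pi j_0^2}\Big\}\|\phi\|^2
+C_\delta\kappa\|\phi\|\left(\|\phi\mathbf 1_{I^c}\|+\|\nabla\phi\|\right).
\]
This inequality is trivial for empty or larger $I$.

We apply it in Eq.~(\ref{reduced}) with $\phi=u'$ and $I=I_\tau$. By Eqs.~(\ref{harmonic}) and (\ref{small}), the last term sums to at most $C_\delta\Theta/\sqrt\ell$. In the first term we replace $u'$ by $u$. If there are at most $k$ carriers of each type, then $\sum_{\sigma,\xi}|I_\tau|\,\|u\|^2\le k\av{|I_\tau|}$. Letting $\delta\to0$ slowly as $\kappa\to0$ completes the proof of Proposition 2.

\section{Energy bounds and the ground state}
\label{app:proof}

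\emph{Lower bounds.} On a host, the term of $H_U$ equals $-Ud_x/2$, plus $U$ if the site is double. Since $U\ge0$, Proposition 2 gives
\begin{equation}
g\cD+K_0+H_U+F\ge(\epsilon_0-C/g)\cC+T+\tfrac g2(\cD-\cC).
\label{carrier}
\end{equation}
Let $m<2$, and share each $h_e$ equally between the ends of its bond. A uniform site receives $\gamma_\tau$. A mixed site receives at least $\gamma_+/4$, unless it is one of the at most $5\cD$ sites on or next to an excited site. Also $\cB\le4(\cA_++\cA_-+\cM)$. Proposition 1 therefore yields
\begin{equation}
\begin{split}
\cU H\cU^\dagger-E_*\ge{}&(\epsilon_0-C/g)\cC-\epsilon\cP+T+\tfrac g3(\cD-\cC)\\
&+\sum_\tau(\gamma_\tau-C/g^2)\cA_\tau+\frac cg\cM-e^{-N}.
\end{split}
\label{lower}
\end{equation}
We now use $\cP\le\cC$, the bound $|I_\tau|\le\cA_\tau+5\cD$, and Eq.~(\ref{berezin}) with any $\kappa$ of order $g^{-1/2}$. The result is
\begin{equation}
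\begin{split}
\cU H\cU^\dagger-E_*\ge{}&\big\{\epsilon_0-\epsilon+[1-o(1)]\kappa\big\}\cC\\
&+\sum_\tau\Big(\gamma_\tau-\frac{\kappa^2}{4\pi}-\frac C{g^2}\Big)\cA_\tau+\frac cg\cM-e^{-N}.
\end{split}
\label{master}
\end{equation}

\emph{Trial states.} Take a disc or a square of unit area. Let $\lambda_k$ be the sum of its $k$ lowest Dirichlet eigenvalues, with each level counted twice for spin. For the disc, $\lambda_k=k\pi j_0^2$ when $k=1,2$. For the square, $\lambda_k/k^2\to\pi$ as $k\to\infty$.

Dilate the domain by $R$, make its sites full, and put $k$ holes into layer 2. Points have zero capacity in two dimensions. The continuum ground state of the holes can therefore be approximated in $H^1$ by smooth antisymmetric functions that vanish near the boundary and whenever two holes are close. Sampling such functions on the lattice gives states with no double or costly sites. As $R\to\infty$ they satisfy
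\begin{equation}
\av{g\cD+K_0+H_U}\le k\epsilon_0+[\lambda_k+o(1)]/R^2 .
\label{trial}
\end{equation}
We use these as trial states for the transformed Hamiltonian (\ref{dressed}).

\emph{Proof of Theorem 1(a).} Choose $\kappa=\theta'\kappa_c$ with $\max(\theta,0)<\theta'<1$. In Eq.~(\ref{master}) the coefficient of $\cC$ is then positive, and those of $\cA_\pm$ and $\cM$ are at least $c/g$. Every configuration other than the two checkerboards has $\cA_++\cA_-+\cM\ge1$. Thus
\[
\cU H\cU^\dagger-E_*\ge(c/g)Q-e^{-N},
\]
where $Q$ projects onto the complement of the checkerboards. The operator $\cU H\cU^\dagger-E_*-r$ annihilates the checkerboards, so the min-max principle gives the spectral statement.

Each of the two lowest states has $\av Q\le Cge^{-N}$ in the transformed frame. Since the particle numbers are conserved, it is exactly half filled in each component. On the checkerboards $\Phi=\pm1$, and the last statement of Proposition 1 gives $\av{\Phi^2}\ge1-C/g$.

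The operators $\Delta$ and $\Delta^\dagger$ take a ground state to other number sectors, which lie above the gap. Hence
\[
\frac cg\av{\Delta^\dagger\Delta+\Delta\Delta^\dagger}\le\av{[\Delta^\dagger,[H,\Delta]]}\le CgN .
\]

\emph{Proof of Theorem 1(b) and (c).} Let $\theta>1$. Tile a background of full sites with squares that hold $k$ holes each, choosing $k/R^2=\theta\kappa_c/2\pi$. The operators $F$ and $Y$ contribute $o(N/g)$. Using Eq.~(\ref{trial}) and letting $k\to\infty$ after $g\to\infty$, we find that the ground state energy obeys
\begin{equation}
E-E_*\le N\gamma_+(1-\theta^2)+o(N/g).
\label{upper}
\end{equation}
Next choose $\kappa=[\theta+o(1)]\kappa_c$ in Eq.~(\ref{master}), so that the coefficient of $\cC$ is nonnegative. This gives
\[
E-E_*\ge\sum_\tau(\gamma_\tau-\theta^2\gamma_+)\av{\cA_\tau}+\frac cg\av\cM-o(N/g).
\]
Here $\cA_++\cA_-\le N$ and $\gamma_-\ge\gamma_+$. The two bounds therefore agree, and they force $\av{\cA_++\cA_-}=N-o(N)$. If $m>0$, then $\gamma_--\gamma_+=4m/g$, and they force $\av{\cA_+}=N-o(N)$. By Proposition 1 the same statements hold in the original frame.

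Cover the lattice by dimers. A dimer that contains a uniform site does not contribute to $\Phi$, so $\av{\Phi^2}=o(1)$. The energy is concave in $\epsilon$, with supergradient $-NP$. Comparing the equality in Eq.~(\ref{upper}) at neighbouring values of $\theta$ gives $P=[1+o(1)]\,2\theta\gamma_+/\kappa_c$, which is the stated value.

For part (c) we use the same lower bound with $\theta=1+o(1)$. A checkerboard trial state gives $E\le E_*+e^{-N}$, and hence $\av\cM=o(N)$.

\emph{Proof of Theorem 1(d).} Only Eq.~(\ref{first}) is needed. Let $\mathcal N$ count the sites that are not full. For $m>2$ we have $\sum_e(h_e-\gamma_+/2)\ge2(m-2)\mathcal N/g$. By number conservation, each term of $Z_3/g^2+W'$ acts as a number when its support is full. After these numbers are subtracted, the sum is at least $-C\mathcal N/g^2$. By Eq.~(\ref{carrier}), the remaining terms, including $-\epsilon\cP$, are nonnegative for $\epsilon\le\epsilon_0-C/g$. All three bounds are equalities on the filled state, which is invariant under $e^S$. It is therefore the unique ground state.

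\emph{Proof of Theorem 2.} By part (a), $|E_0-E_*|\le e^{-N}$. For the upper bound, place a disc with $k$ holes in a checkerboard. Its bonds cost $\gamma_+R^2+O(R/g)$. We choose $R^4=\lambda_k/\gamma_+$, so that $F$ and $Y$ contribute $O(1/g)$. Equation (\ref{trial}) then gives
\[
E_k-E_0\le k\epsilon_0+2\sqrt{\lambda_k\gamma_+}+o(\kappa_c),
\]
and $2\sqrt{\lambda_k\gamma_+}=j_0\sqrt k\,\kappa_c$.

For the lower bound, note that $\cC\ge k$ in the sector $\cP=k$, and that the right side of Eq.~(\ref{lower}) commutes with $\cC$ and $\cD$. On the subspaces with $\cC>k$ or $\cD>\cC$ it exceeds $k\epsilon_0+g/4$. On the subspace $\cC=\cD=k$ there are at most $k$ carriers of each type. There we use the last statement of Proposition 2 with $\kappa=[1-o(1)]j_0\kappa_c/\sqrt k$, chosen so that the coefficients of $\cA_\pm$ stay nonnegative. This gives $E_k-E_0\ge k\epsilon_0+k\kappa-o(\kappa_c)$, which proves Eq.~(\ref{Ek}).

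Finally, suppose that $N_1$ and $N_2$ are odd and $\cC=\cD=2$. Then there is exactly one carrier of each type, and we may take $\kappa=[1-o(1)]j_0\kappa_c$. The energy is at least $E_0+2\epsilon_0+[2j_0-o(1)]\kappa_c$, as claimed.

\begin{thebibliography}{99}

\bibitem{Vanhala} T. I. Vanhala, J. E. Baarsma, M. O. J. Heikkinen, M. Troyer, A. Harju, and P. T\"orm\"a, Phys. Rev. B \textbf{91}, 144510 (2015); arXiv:1411.3541.

\bibitem{Kuroki} K. Kuroki and H. Aoki, Phys. Rev. Lett. \textbf{69}, 3820 (1992); \textbf{72}, 2947 (1994).

\bibitem{Rademaker} L. Rademaker, S. Johnston, J. Zaanen, and J. van den Brink, Phys. Rev. B \textbf{88}, 235115 (2013).

\bibitem{Huang} X.-X. Huang, M. Claassen, E. W. Huang, B. Moritz, and T. P. Devereaux, Phys. Rev. Lett. \textbf{124}, 077601 (2020); arXiv:1809.06439.

\bibitem{DFF} N. Datta, R. Fern\'andez, and J. Fr\"ohlich, J. Stat. Phys. \textbf{96}, 545 (1999); arXiv:math-ph/9809007.

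\bibitem{KU} R. Koteck\'y and D. Ueltschi, Commun. Math. Phys. \textbf{206}, 289 (1999); arXiv:cond-mat/9804047.

\bibitem{Mishra} A. Mishra and A. Senthilkumar, \emph{N\'eel order at strong coupling in the half-filled Hubbard model}, arXiv:2612.23527.

\bibitem{Nagaev} E. L. Nagaev, JETP Lett. \textbf{6}, 18 (1967).

\bibitem{SWZ} J. R. Schrieffer, X.-G. Wen, and S.-C. Zhang, Phys. Rev. Lett. \textbf{60}, 944 (1988).

\bibitem{Visscher} P. B. Visscher, Phys. Rev. B \textbf{10}, 943 (1974).

\bibitem{EKL} V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett. \textbf{64}, 475 (1990).

\bibitem{BLY} F. A. Berezin, Math. USSR Izv. \textbf{6}, 1117 (1972); P. Li and S.-T. Yau, Commun. Math. Phys. \textbf{88}, 309 (1983).

\bibitem{FLU} J. K. Freericks, E. H. Lieb, and D. Ueltschi, Commun. Math. Phys. \textbf{227}, 243 (2002).

\bibitem{MGY} A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B \textbf{37}, 9753 (1988).

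\bibitem{BHM} S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. \textbf{51}, 093512 (2010).

\bibitem{KT} J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. \textbf{88}, 569 (1983).

\bibitem{Henrot} A. Henrot, \emph{Extremum Problems for Eigenvalues of Elliptic Operators} (Birkh\"auser, Basel, 2006).

\bibitem{HHM} H. Howards, M. Hutchings, and F. Morgan, Amer. Math. Monthly \textbf{106}, 430 (1999).

\end{thebibliography}

\end{document}
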